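# Which operations preserve invertibility on Wiener space?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Üstünel proved that an invertible adapted shift of Wiener space stays invertible when its drift is stopped. We find the optimal form of this theorem. A pointwise operation on drifts that fixes the zero drift, possibly random and nonlinear, preserves invertibility if and only if it is multiplication by a right-continuous adapted $\{0,1\}$-valued process. We also determine which sets occur as the set of constants $\lambda$ for which $\lambda b$ is invertible: they are exactly the $G_\delta$ sets containing $0$. The same holds for constant matrices.

## 1. Introduction

Let $\mathbb W=C_0([0,1];\mathbb R^d)$, with Wiener measure $\mu$, coordinate process $W$ and augmented filtration $(\mathcal F_t)$. Stopping times take values in $[0,1]$. A *drift* is a progressive $\mathbb R^d$-valued process $b$ with $\int_0^1|b_t|^2dt<\infty$ a.s. Drifts that agree $dt\times d\mu$-a.e. are identified. Put
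$$T_b=W+\int_0^\cdot b_s\,ds,\qquad \rho_t(b)=\exp\Big(-\int_0^t b_s\cdot dW_s-\frac12\int_0^t|b_s|^2ds\Big).$$
We say that $b$ satisfies **(G)** if $E\rho_1(b)=1$. Bounded drifts satisfy (G).

The shift $T_b$ is *a.s. invertible* if $T_b\mu\sim\mu$ and $V\circ T_b=T_b\circ V=\mathrm{id}$ a.s. for some Borel map $V$. Under (G), this is equivalent to the existence of a unique strong solution of $dX_t=-b_t(X)\,dt+dW_t$, $X_0=0$ [9, Section 2].

The drift $b$ is *causally invertible* if, for each $t$, $W_t$ is a.s. a Borel function of $T_b|_{[0,t]}$. **Under (G) the two notions coincide** (Lemma 1). Without (G) the causal notion is the appropriate one, as Section 6 shows.

### Known results

Tsirelson [7] constructed a bounded drift that is not invertible; see the survey [13]. Üstünel characterized invertibility by the equality of energy and relative entropy [8], and proved the following.

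> **Persistence theorem** [9, Theorem 3.1]. If $b$ satisfies (G) and $T_b$ is a.s. invertible, then $T_{b1_{[0,\tau]}}$ is a.s. invertible for every stopping time $\tau$.

Lassalle [3] and Üstünel [11] studied left invertibility without (G). Lassalle and Üstünel [4] showed, without integrability assumptions, that invertibility is local in the usual sense of stochastic calculus, that is, along increasing sequences of stopping times. I therefore do not claim the mere removal of (G) as new.

Invertibility of families of shifts depending on a parameter is studied under Sobolev regularity in [10]. An equation with degenerate diffusion coefficient that is strongly solvable exactly on a half-line of parameters appears in [2].

To my knowledge, neither the operations preserving invertibility nor the possible sets of invertible multiples of a drift had been determined.

### New results

**Theorem A (gluing and switching).**

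(a) Let $b$ be a drift. Suppose that for every stopping time $\sigma$ with $\mu(\sigma<1)>0$ there is a causally invertible drift $b'$ such that
$$\mu\big(\sigma<1\text{ and }b=b'\text{ a.e. on }(\sigma,\sigma+\eta)\text{ for some }\eta>0\big)>0 .$$
Then $b$ is causally invertible.

(b) Let $b^0,b^1,\dots$ be causally invertible drifts, and let $(\alpha_t)_{t<1}$ be an adapted right-continuous process with values in $\{0,1,2,\dots\}$. If $b_t=b_t^{\alpha_t}$ is a drift, then it is causally invertible.

(c) If in (b) every $b^i$ satisfies (G) and the number of jumps of $\alpha$ is bounded by a constant, then $b$ satisfies (G) and $T_b$ is a.s. invertible.

The persistence theorem is the case of (c) with one switch, to the zero drift. In (b) there may be infinitely many switches.

The main result says that switching cannot be generalized further. Call an adapted right-continuous $\{0,1\}$-valued process on $[0,1)$ a *switch*. A *pointwise operation* is a map $F:[0,1]\times\mathbb W\times\mathbb R^d\to\mathbb R^d$ such that $F(t,w,\cdot)$ is continuous, $F(t,w,0)=0$, and $F(\cdot,\cdot,x)$ is a drift for each $x$. It acts by $F[b]_t=F(t,W,b_t)$.

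**Theorem B (classification).** For a pointwise operation $F$, the following are equivalent.

1. $F[b]$ is a causally invertible drift whenever $b$ is.
2. $F[b]$ is causally invertible for every causally invertible drift $b$ taking at most two values.
3. There is a switch $\alpha$ such that, for $dt\times d\mu$-a.e. $(t,w)$, $F(t,w,x)=\alpha_t(w)x$ for all $x$.

In particular, a bounded progressive matrix process $\theta$ preserves a.s. invertibility of shifts with bounded drift if and only if $\theta=\alpha I$ a.e. for a switch $\alpha$. Each of the following operations destroys the invertibility of some two-valued drift:

- multiplication by a constant $\lambda\notin\{0,1\}$, including $\lambda=-1$;
- projection onto a proper nonzero subspace;
- for $d=1$, truncation at a given positive level, taking the positive part, or multiplication by $1_{\{W_t>0\}}$;
- multiplication by $1_E(t)$, where $E=\bigcup_{k\ge0}(2^{-2k-1},2^{-2k})$.

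By contrast, multiplication by $1_E(1-t)$ always preserves causal invertibility.

The last theorem describes how scaling can behave for a single drift. Let $\mathbb M$ be the space of real $d\times d$ matrices, and put
$$\Sigma(b)=\{\Lambda\in\mathbb M:\Lambda b\text{ is causally invertible}\}.$$

**Theorem C (scaling).** A set $\Gamma\subset\mathbb M$ equals $\Sigma(b)$ for some drift $b$ if and only if $\Gamma$ is a $G_\delta$ set containing $0$. The drift can be chosen with values in $\{0,e_1,\dots,e_d\}$.

For example, in dimension one there is a $\{0,1\}$-valued $b$ such that $dX_t=-\lambda b_t(X)dt+dW_t$ has a unique strong solution exactly for $\lambda\in\{0,1\}$. For another such $b$, this happens exactly when $\lambda$ is zero or irrational. There is no bounded $b$ for which it happens exactly when $\lambda$ is rational.

**Ideas used from elsewhere.** Reading a drift from the preceding increment along times decreasing to a limit is Tsirelson's idea. Step 6 of Section 4 adapts the standard proof for his example [7, 13]. Constructing a sequence from coalescing random maps is the idea of coupling from the past [5]. The use of conditionally independent copies goes back to Yamada and Watanabe [12].

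## 2. Preliminaries

Write $w^t=w(\cdot\wedge t)$. In the Brownian filtration, optional processes are predictable [6]. Every predictable process is indistinguishable from one that is predictable for the uncompleted filtration [1, Lemma I.2.17]. Also, every drift agrees a.e. with a predictable process. We therefore take all drifts to be Borel functions of $(t,w)$ with $b_t(w)=b_t(w^t)$.

Applying these facts to $1_{\{\tau\le t\}}$ and $\xi1_{\{\tau\le t\}}$ gives the following non-anticipation property.

**(NA)** If $\tau$ is a stopping time and $\xi$ is $\mathcal F_\tau$-measurable, there is a conull set on which $w=w'$ on $[0,\tau(w)]$ implies $\tau(w')=\tau(w)$ and $\xi(w')=\xi(w)$.

We also use a factorization criterion.

**(F)** Let $X,Y$ be random variables on $\mathbb W$ with values in Polish spaces. Then $Y$ is a.s. a Borel function of $X$ if and only if there is a conull set on which $X(w)=X(w')$ implies $Y(w)=Y(w')$.

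For the nontrivial direction, draw $w,w'$ with law $\mu$, conditionally independently given a common value of $X$. Then $Y(w)=Y(w')$ a.s., so the conditional law of $Y$ given $X$ is a point mass.

Whenever we compare two paths, both are taken in a conull set on which the countably many almost sure statements in use hold.

**Lemma 1.**

(a) A drift $b$ is causally invertible if and only if there is a conull set on which, for all $t$,
$$T_bw=T_bw'\text{ on }[0,t]\ \Longrightarrow\ w=w'\text{ on }[0,t].$$

(b) If $b$ satisfies (G), then $T_b\mu\sim\mu$, and the following are equivalent: $b$ is causally invertible; $T_b$ is a.s. invertible; $T_b$ is injective on a conull set.

*Proof.* Part (a) follows from (F), using rational times and continuity of paths.

For (b), let $Q=\rho_1(b)\mu\sim\mu$. By Girsanov's theorem, $T_b$ is an $(\mathcal F_t)$-Brownian motion under $Q$. Hence $T_b\mu\sim T_bQ=\mu$.

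Either kind of invertibility implies injectivity on a conull set. Conversely, such injectivity and (F) give a Borel $V$ with $V\circ T_b=\mathrm{id}$ a.s. Then $T_b\circ V=\mathrm{id}$ holds $T_b\mu$-a.s., hence $\mu$-a.s. Moreover, under $Q$ the increments of $T_b$ after $t$ are independent of $\mathcal F_t$. So for bounded Borel $g$,
$$g(W_t)=E_Q[g(W_t)\mid T_b]=E_Q\big[g(W_t)\mid T_b|_{[0,t]}\big].$$
Thus $b$ is causally invertible. ∎

## 3. Proof of Theorem A

(a) Call a stopping time $\tau$ *safe* if there is a conull set on which, for all $t$,
$$T_bw=T_bw'\text{ on }[0,t]\ \Longrightarrow\ w=w'\text{ on }[0,t\wedge\tau(w)].$$
The time $0$ is safe. A countable supremum of safe times is safe, by continuity of paths. Hence there is a safe time $\sigma$ of maximal expectation. By Lemma 1(a), it suffices to show that $\sigma=1$ a.s.

Suppose not. Take $b'$ as in the hypothesis and define the stopping time
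$$\tau=1\wedge\inf\Big\{t>\sigma:\int_\sigma^t|b_s-b'_s|\,ds>0\Big\}.$$
Then $E\tau>E\sigma$. We obtain a contradiction by showing that $\tau$ is safe.

Let $T_bw=T_bw'$ on $[0,t]$. Since $\sigma$ is safe, we may assume $t>\sigma(w)$. Then $w=w'$ on $[0,\sigma(w)]$, and $\sigma(w')=\sigma(w)$ by (NA). Put $s=t\wedge\tau(w)\wedge\tau(w')$. For $r\le s$, on both paths,
$$(T_{b'}-T_b)_r=\int_0^{r\wedge\sigma}(b'_u-b_u)\,du,$$
and the right side is the same for $w$ and $w'$. Thus $T_{b'}w=T_{b'}w'$ on $[0,s]$. Lemma 1(a) for $b'$ gives $w=w'$ on $[0,s]$. If $s=\tau(w')$, then $\tau(w)=s$ by (NA). So in all cases $s=t\wedge\tau(w)$, and $\tau$ is safe.

(b) Given $\sigma$, choose $i$ with $\mu(\sigma<1,\ \alpha_\sigma=i)>0$. By right-continuity, the hypothesis of (a) holds with $b'=b^i$.

(c) Let $0=\tau_0\le\tau_1\le\dots\le\tau_m=1$ list the jump times of $\alpha$, padded with the value $1$. Then $\rho_1(b)$ is the product over $j<m$ of the factors $\rho_{\tau_{j+1}}(b^i)/\rho_{\tau_j}(b^i)$, evaluated at $i=\alpha_{\tau_j}$. The factor is $1$ if $\tau_j=1$. The $j$-th factor is $\mathcal F_{\tau_{j+1}}$-measurable, and by optional stopping it has conditional mean $1$ given $\mathcal F_{\tau_j}$. So (G) holds, and Lemma 1(b) applies. ∎

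## 4. Proof of Theorem B

For a predictable $\{0,1\}$-valued process $\gamma$, write $x^\gamma$ and $b^\gamma$ for the processes $x^{\gamma_t}$ and $b_t^{\gamma_t}$.

**Proposition 2.** Let $x^0\ne x^1$ be vectors in $\mathbb R^d$, and let $b^0,b^1$ be drifts. Suppose there is no switch $\alpha$ with $b^1-b^0=\alpha(x^1-x^0)$ a.e. Then there is a predictable $\{0,1\}$-valued $\gamma$ such that $x^\gamma$ is causally invertible and $b^\gamma$ is not.

*Deduction of Theorem B.* Theorem A(b) gives $3\Rightarrow1$, and $1\Rightarrow2$ is trivial.

Assume 2. For distinct $y,z\in\mathbb Q^d$, Proposition 2 shows that
$$F(\cdot,\cdot,y)-F(\cdot,\cdot,z)=\alpha^{y,z}(y-z)\quad\text{a.e.}$$
for some switch $\alpha^{y,z}$. Fix $(t,w)$ outside the union of the exceptional sets, and let $f=F(t,w,\cdot)$. Since $f(0)=0$, we have $f(y)\in\{0,y\}$ for rational $y$. If $f(y)=y$ and $f(z)=0$ for nonzero rational $y,z$, then $y\in\{0,y-z\}$, which is impossible. Hence $f(y)=\alpha_t^{e_1,0}(w)\,y$ on $\mathbb Q^d$, and by continuity on $\mathbb R^d$. ∎

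*Proof of Proposition 2.* Put $x=x^1-x^0$ and $c=b^1-b^0$. We shall build $\gamma$ from a sequence of bits. An observer of $T_{x^\gamma}$ will be able to recover every bit. An observer of $T_{b^\gamma}$ will learn the sums modulo 2 of consecutive bits, but not the bits themselves.

**Step 1. A bad stopping time.** For a given path, call $s<1$ *good* if, on some interval $(s,s+\eta)$, either $c=0$ a.e. or $c=x$ a.e. Consider the stopping times $\tau$ such that a.s. every $s<\tau$ is good. This class contains $0$ and is closed under countable suprema. Let $\sigma$ be a member of maximal expectation.

Suppose $\sigma=1$ a.s. Put $\alpha_s=1$ if $c=x$ a.e. on some interval $(s,s+\eta)$, and $\alpha_s=0$ otherwise. This process is adapted because the filtration is right-continuous. It is a.s. right-continuous because all times are good and $x\ne0$. Lebesgue's differentiation theorem gives $c=\alpha x$ a.e., contrary to the hypothesis. Therefore $\mu(\sigma<1)>0$.

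For $p\in\{0,1\}$, the stopping time $1\wedge\inf\{t>\sigma:\int_\sigma^t|c_s-px|ds>0\}$ belongs to the class, so it equals $\sigma$ a.s. Thus, a.s. on $\{\sigma<1\}$,
$$\int_\sigma^t|c_s-px|\,ds>0\qquad\text{for all }t>\sigma\text{ and }p=0,1.\tag{1}$$

Let $\tau_n=1\wedge\inf\{t:\int_0^t(|b^0_s|^2+|b^1_s|^2)ds\ge n\}$. Choose $n$ and $r\in(0,1)$ such that
$$A=\{\sigma<\tau_n,\ \sigma\le1-r\}$$
has positive measure. By Theorem A(b), $b^\gamma$ is not causally invertible if $b^\gamma1_{[0,\tau_n]}$ is not. We may therefore replace each $b^j$ by $b^j1_{[0,\tau_n]}$, and $c$ accordingly. We also replace $\sigma$ by $\sigma\wedge(1-r)$, keeping the same set $A$.

Now $\sigma+r\le1$, $A\in\mathcal F_\sigma$, and (1) holds a.s. on $A$. Every $b^\gamma$ satisfies (G), by Novikov's criterion.

**Step 2. Sampling times.** Call $t\in(0,r)$ *regular* if, for $j=0,1$,
$$\frac1\delta\int_{\sigma+t}^{\sigma+t+\delta}b_s^j\,ds\longrightarrow b^j_{\sigma+t}\quad\text{a.s. as }\delta\downarrow0 .$$
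Almost every $t$ is regular, by the theorems of Lebesgue and Fubini.

We claim that there are regular times $t_1>t_2>\cdots$ tending to $0$ and nonzero vectors $\ell_k$, all deterministic, with the following property. Put $t_0=r$ and $\sigma_k=\sigma+t_k$. Then, a.s. on $A$, both sets
$$N_p=\Big\{k\ge1:\ |\ell_k\cdot(c_{\sigma_k}-px)-1|<\tfrac1{10}\Big\},\qquad p=0,1,$$
are infinite.

To see this, fix $r'\in(0,r]$ and $\eta>0$. Draw independent pairs $(t,\ell)$, with $t$ uniform on $(0,r')$ and $\ell$ an independent standard Gaussian vector. By (1), for a.e. $w\in A$ and each $p$, a pair satisfies $|\ell\cdot(c_{\sigma+t}(w)-px)-1|<1/10$ with positive probability. Dominated convergence and Fubini's theorem give a finite deterministic list of pairs which, outside a subset of $A$ of measure at most $\eta$, contains such a pair for each $p$. We can take its times distinct and regular and its vectors nonzero.

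Choose such lists successively. For the $m$-th list take $\eta=2^{-m}$, and take $r'\le2^{-m}$ smaller than all times already used. The Borel–Cantelli lemma proves the claim.

**Step 3. Lengths and phases.** By Lusin's theorem, there is a compact set $C_k\subset[0,1]\times\mathbb W$, on which the restrictions of $b^0$ and $b^1$ are continuous, such that
$$\mu\big((\sigma_k,W^{\sigma_k})\notin C_k\big)\le2^{-k}.$$
Choose $\kappa_k>0$ such that, for $j=0,1$,
$$(s,v),(s,v')\in C_k,\ \ \|v-v'\|_\infty\le\kappa_k\ \Longrightarrow\ |\ell_k\cdot(b^j_s(v)-b^j_s(v'))|\le2^{-k}.\tag{2}$$

For numbers $\delta_k>0$ and a process $X$, write
$$J_k=(\sigma_k,\sigma_k+\delta_k],\qquad D_kX=\frac{\ell_k\cdot(X_{\sigma_k+\delta_k}-X_{\sigma_k})}{\delta_k},\qquad M_k^j=\frac1{\delta_k}\int_{J_k}\ell_k\cdot b_s^j\,ds .$$
Choose the $\delta_k$ so small that, for all $k\ge1$,
$$\delta_k<t_{k-1}-t_k,\qquad\delta_k\le|\ell_k|^2,\qquad|x|\sum_{i>k}\delta_i\le\kappa_k,\tag{3}$$
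and $\mu(|M_k^j-\ell_k\cdot b^j_{\sigma_k}|>2^{-k})\le2^{-k}$ for $j=0,1$. The last condition can be met because $t_k$ is regular. By Borel–Cantelli, a.s. for all large $k$,
$$(\sigma_k,W^{\sigma_k})\in C_k,\qquad|M_k^j-\ell_k\cdot b^j_{\sigma_k}|\le2^{-k}\quad(j=0,1).\tag{4}$$

Put $Y_k^j=D_kW+M_k^j+\omega_k$. We choose the deterministic phases $\omega_k\in[0,1]$ so that, a.s. on $A$:

- **(P1)** for all large $k$, $\operatorname{dist}(Y_k^j,\mathbb Z)>3\cdot2^{-k}$ for both $j$;
- **(P2)** for $p=0,1$, the set $N_p^*=\{k\in N_p:\operatorname{dist}(Y_k^j,\mathbb Z)>1/5\text{ for both }j\}$ is infinite.

Such phases exist. Fix a path for which $N_0$ and $N_1$ are infinite, and take the $\omega_k$ independent and uniform. The condition in (P1) fails at $k$ with probability at most $12\cdot2^{-k}$. The distance conditions in (P2) hold at $k$ with probability at least $1/5$, independently in $k$. The two Borel–Cantelli lemmas and Fubini's theorem show that almost every choice of phases works.

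**Step 4. The bits.** Define random maps $\Psi_k:\{0,1\}\to\{0,1\}$ by
$$\Psi_k(j)=j+\lfloor Y_k^j\rfloor\pmod2 .$$
The map $\Psi_k$ is $\mathcal F_{\sigma_{k-1}}$-measurable. For large $k\in N_0^*$, (4) gives $|Y_k^1-Y_k^0-1|<1/5$. Hence $\lfloor Y_k^1\rfloor=\lfloor Y_k^0\rfloor+1$, and $\Psi_k$ is constant.

So, a.s. on $A$, infinitely many $\Psi_k$ are constant, and the limits
$$\varepsilon_k=\lim_{n\to\infty}\Psi_{k+1}\circ\dots\circ\Psi_n(0),\qquad k\ge0,$$
exist. Put $\varepsilon_k=0$ off $A$. Then $\varepsilon_k$ is $\mathcal F_{\sigma_k}$-measurable, and a.s. on $A$,
$$\varepsilon_{k-1}=\varepsilon_k+\lfloor Y_k^{\varepsilon_k}\rfloor\pmod2 .\tag{5}$$
Define the predictable process $\gamma=\sum_{k\ge1}\varepsilon_k1_{J_k}$.

**Step 5. The drift $x^\gamma$ is causally invertible.** This drift is bounded, so by Lemma 1(b) it suffices to prove injectivity on a conull set. Suppose $T_{x^\gamma}w=T_{x^\gamma}w'$, that is,
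$$w'-w=x\int_0^\cdot\big(\gamma_s(w)-\gamma_s(w')\big)\,ds.\tag{6}$$
The paths agree up to $\sigma(w)\wedge\sigma(w')$. By (NA), they have the same values of $\sigma$ and $1_A$, and hence the same intervals $J_k$. Off $A$, (6) gives $w=w'$. So assume $w,w'\in A$.

By (3) and (6), $|w-w'|\le\kappa_k$ on $[0,\sigma_k]$. Then (2) and (4) give, for large $k$,
$$|M_k^i(w')-M_k^i(w)|\le3\cdot2^{-k},\qquad i=0,1.$$
Write $j=\varepsilon_k(w)$ and $j'=\varepsilon_k(w')$. By (6), $D_kw'-D_kw=(j-j')\,\ell_k\cdot x$. Therefore, for large $k$,
$$\Big|Y_k^{j'}(w')-Y_k^j(w)-(j'-j)\big(M_k^1(w)-M_k^0(w)-\ell_k\cdot x\big)\Big|\le3\cdot2^{-k}.\tag{7}$$
This has two consequences for large $k$.

- If $j=j'$, then (7) and (P1) show that $Y_k^{j'}(w')$ and $Y_k^j(w)$ have the same integer part. By (5), $\varepsilon_{k-1}(w)=\varepsilon_{k-1}(w')$.
- If $j\ne j'$ and $k\in N_1^*$, then (4) and (7) show that $Y_k^{j'}(w')-Y_k^j(w)$ is within $1/10+5\cdot2^{-k}<1/5$ of $j'-j$. The integer parts then differ by exactly $j'-j$. Again (5) gives $\varepsilon_{k-1}(w)=\varepsilon_{k-1}(w')$.

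Since $N_1^*$ is infinite, the bits of $w$ and $w'$ agree at arbitrarily large indices. Agreement passes from $k$ to $k-1$ for all large $k$, so they agree at all large indices.

Finally, if the bits agree at all indices greater than $k$, then $w=w'$ on $[0,\sigma_k]$ by (6), and (NA) gives $\varepsilon_k(w)=\varepsilon_k(w')$. By downward induction all the bits agree. Hence $w=w'$.

**Step 6. The drift $b^\gamma$ is not causally invertible.** Let $X=T_{b^\gamma}$ and $Q=\rho_1(b^\gamma)\mu$. Under $Q$, the process $B_t=X_{\sigma+t}-X_\sigma$, $0\le t\le r$, is an $(\mathcal F_{\sigma+t})$-Brownian motion. Put
$$s_k=1_A(-1)^{\varepsilon_k},\qquad\zeta_k=(-1)^{\lfloor D_kX+\omega_k\rfloor}.$$
Since $Y_k^{\varepsilon_k}=D_kX+\omega_k$, equation (5) says that $s_{k-1}=s_k\zeta_k$.

Under $Q$, the variable $D_kX+\omega_k$ is independent of $\mathcal F_{\sigma_k}$ and is Gaussian with variance $|\ell_k|^2/\delta_k\ge1$. Let $\varphi$ be its density. The function $(-1)^{\lfloor y\rfloor}$ changes sign under translation by $1$, so
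$$|E_Q\zeta_k|\le\frac12\int|\varphi(y)-\varphi(y-1)|\,dy\le\frac12\int|\varphi'|=\max\varphi<\frac12 .$$
For $m>n$ we have
$$E_Q[s_n\mid\mathcal F_\sigma]=E_Q[s_m\mid\mathcal F_\sigma]\prod_{k=n+1}^mE_Q\zeta_k .$$
Letting $m\to\infty$ gives $E_Q[s_n\mid\mathcal F_\sigma]=0$ for every $n$.

Let $\mathcal H_n$ be generated by $\mathcal F_\sigma$ and the increments of $B$ on $[t_n,r]$. These increments are independent of $\mathcal F_{\sigma_n}$, and they determine $\zeta_1,\dots,\zeta_n$. Thus
$$E_Q[s_0\mid\mathcal H_n]=\zeta_1\cdots\zeta_n\,E_Q[s_n\mid\mathcal F_\sigma]=0 .$$
The $\mathcal H_n$ increase to the σ-field $\mathcal H$ generated by $\mathcal F_\sigma$ and $B$. By martingale convergence, $E_Q[s_0\mid\mathcal H]=0$.

Suppose $b^\gamma$ were causally invertible. By Lemma 1(a), (NA) and (F), $s_0$ would be a.s. a Borel function of the $\mathcal H$-measurable pair $(\sigma_0,X^{\sigma_0})$. Then $s_0=0$ a.s. This contradicts $|s_0|=1_A$ and $Q(A)>0$. ∎

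## 5. Proof of Theorem C

### Necessity

Clearly $0\in\Sigma(b)$. Put
$$R_t(\Lambda)=\inf_fE\Big[1\wedge\big|W_t-f(T_{\Lambda b}|_{[0,t]})\big|\Big],$$
where $f$ ranges over bounded continuous $\mathbb R^d$-valued functions. Each expectation is continuous in $\Lambda$. So $R_t$ is nonnegative and upper semicontinuous, and $\{R_t=0\}$ is a $G_\delta$ set.

Bounded continuous functions are dense among Borel functions for convergence in probability. Hence $R_t(\Lambda)=0$ exactly when $W_t$ is a.s. a Borel function of $T_{\Lambda b}|_{[0,t]}$. By continuity of paths, $\Sigma(b)=\bigcap_{t\in\mathbb Q\cap[0,1]}\{R_t=0\}$, which is a $G_\delta$ set.

### Sufficiency

Give $\mathbb M$ the maximum-entry norm. If $\Gamma=\mathbb M$, take $b=0$. Otherwise write $\mathbb M\setminus\Gamma=\bigcup_mK_m$ with each $K_m$ nonempty and compact. Choose disjoint open intervals $I_m\subset(0,1)$.

**Step 1. A circuit.** For each $m$ we form a separate forest. Its *nodes* of level $n\ge1$ are the half-open dyadic cubes of side $2^{-n}$ in $\mathbb M$ that meet $K_m$. The children of a node are the nodes of the next level contained in it. For each node $v$ choose $\Lambda_v\in v\cap K_m$.

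To each node of level $n$ attach a chain of $d^2n^3$ *gates*, with $n^3$ gates of each *type* $(p,q)\in\{1,\dots,d\}^2$. Give each gate $g$ an interval $J_g=(a_g,a_g+\delta_g]\subset I_m$. We take these intervals disjoint, with the gates of each chain in chronological order, and with all gates of level $n+1$ earlier than all gates of level $n$.

For a gate $g$ of type $(p,q)$ attached to a node $v$ of level $n$, put
$$D_gy=\frac{e_q\cdot\big(y(a_g+\delta_g)-y(a_g)\big)}{n\delta_g},\qquad z_g(\Lambda)=\frac{e_q\cdot(\Lambda_v-\Lambda)e_p}{n},\qquad u_g=e_p .$$
Under $\mu$, the $D_g$ are independent Gaussian variables with variances $1/(n^2\delta_g)$. Take $\delta_g$ so small that the fractional part of $D_g$ has a density between $1/2$ and $2$.

For $\Lambda\in\mathbb M$ and $y\in\mathbb W$, we define a system of equations $\mathcal S(\Lambda,y)$ in unknown bits $\varepsilon=(\varepsilon_g)$. The *input* of $g$ is $\varepsilon_g$, and its *output* is
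$$\varepsilon_g+\lfloor D_gy+\varepsilon_gz_g(\Lambda)\rfloor\pmod2 .$$
The output of a node is the output of its last gate. The equations are these:

- the input of the first gate of a node is the sum modulo 2 of the outputs of the node's children;
- the input of any other gate is the output of the preceding gate in its chain.

Let $h^\varepsilon=\int_0^\cdot\sum_g\varepsilon_gu_g1_{J_g}(s)\,ds$. Then
$$D_g(w+\Lambda h^\varepsilon)+\varepsilon_gz_g(\Lambda)=D_gw+\varepsilon_gz_g(0).$$
Consequently,
$$\varepsilon\text{ solves }\mathcal S(0,w)\iff\varepsilon\text{ solves }\mathcal S(\Lambda,w+\Lambda h^\varepsilon).\tag{8}$$

Given $(\Lambda,y)$, call $g$ *closed* if $\lfloor D_gy+z_g(\Lambda)\rfloor-\lfloor D_gy\rfloor$ is odd, and *open* otherwise. The output of a closed gate does not depend on its input. Flipping the input of an open gate flips its output. For fixed $\Lambda$, gates are closed independently under $\mu$, and
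$$\tfrac12|z_g(\Lambda)|\le\mu(g\text{ is closed})\le2|z_g(\Lambda)|\qquad\text{if }|z_g(\Lambda)|\le1.\tag{9}$$

**Step 2. If $\Lambda\in\Gamma$, then $\mathcal S(\Lambda,y)$ has exactly one solution for a.e. $y$.** Fix $m$, and let $\eta=\operatorname{dist}(\Lambda,K_m)>0$. For large $n$, all gates of level $n$ in the $m$-th forest have $|z_g(\Lambda)|\le1$. Each node of that level has at least $n^3$ gates with $|z_g(\Lambda)|\ge\eta/n$. By (9), the probability that the node has no closed gate is at most $e^{-\eta n^2/2}$.

There are $O(2^{nd^2})$ nodes of level $n$. By Borel–Cantelli, a.s. every node of sufficiently large level has a closed gate. The outputs of these nodes are determined by $y$ alone. The equations then assign a unique value to every bit of the forest, each by a finite recursion. This proves the assertion.

The solution $\varepsilon_g$ is the limit, as $N\to\infty$, of the value obtained by feeding $0$ into all nodes of level $N$. Hence it is $\mathcal F_{a_g}$-measurable.

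Since $0\in\Gamma$, we may let $\varepsilon(w)$ be the a.s. unique solution of $\mathcal S(0,w)$. Define the drift
$$b=\sum_g\varepsilon_g\,u_g1_{J_g}.$$
It takes values in $\{0,e_1,\dots,e_d\}$. For every $\Lambda$ we have $T_{\Lambda b}w=w+\Lambda h^{\varepsilon(w)}$, and $T_{\Lambda b}\mu\sim\mu$ by Lemma 1(b).

**Step 3. If $\Lambda\in\Gamma$, then $\Lambda\in\Sigma(b)$.** By (8), $\varepsilon(w)$ solves $\mathcal S(\Lambda,T_{\Lambda b}w)$. By Step 2 and $T_{\Lambda b}\mu\sim\mu$, it is the only solution for a.e. $w$. So, on a conull set, $T_{\Lambda b}w$ determines $\varepsilon(w)$ and hence $w$. Lemma 1(b) applies.

**Step 4. If $\Lambda\in K_m$, then $\Lambda\notin\Sigma(b)$.** The nodes of the $m$-th forest that contain $\Lambda$ form an infinite branch. Its gates of level $n$ satisfy $|z_g(\Lambda)|<2^{-n}/n$. By (9), each is closed with probability less than $1$. The sum of these probabilities is at most $\sum_nd^2n^22^{1-n}<\infty$. By independence, the set $O$ of paths $y$ for which all gates on the branch are open has positive measure. So does $T_{\Lambda b}^{-1}O$.

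Let $\varepsilon'(w)$ be obtained from $\varepsilon(w)$ by flipping all bits on the branch, and put
$$Sw=w+\Lambda\big(h^{\varepsilon(w)}-h^{\varepsilon'(w)}\big).$$
This is a shift with bounded drift, so $S\mu\sim\mu$. Also $Sw\ne w$, because $\Lambda\ne0$ and the branch contains gates of every type.

Suppose $y=T_{\Lambda b}w\in O$. Flipping the bits on the branch flips every output on the branch. Each node of the branch has exactly one child on the branch. Hence $\varepsilon'(w)$ also solves $\mathcal S(\Lambda,y)$. Since $y=Sw+\Lambda h^{\varepsilon'(w)}$, (8) shows that $\varepsilon'(w)$ solves $\mathcal S(0,Sw)$.

By Step 2 and $S\mu\sim\mu$, for a.e. $w\in T_{\Lambda b}^{-1}O$ we therefore have $\varepsilon(Sw)=\varepsilon'(w)$, and so
$$T_{\Lambda b}(Sw)=T_{\Lambda b}w .$$
Any conull set contains both $w$ and $Sw$ for a.e. $w$. Thus $T_{\Lambda b}$ is not injective on any conull set. This proves $\Sigma(b)=\Gamma$. ∎

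## 6. Why the inverse must be causal

If (G) is dropped and the inverse is only required to be measurable, persistence fails even at a deterministic time.

Take $d=1$. For $k\ge1$, let $J_k=(2^{-k-1},2^{-k}]$, and let $D_kW$ be the increment of $W$ over $J_k$ divided by $|J_k|$. Put $\varepsilon_{k-1}=\lfloor D_kW\rfloor\bmod2$. Let $b=\varepsilon_k$ on $J_k$, and write $X=T_b$. Then
$$\lfloor D_kX\rfloor=\varepsilon_{k-1}+\varepsilon_k\pmod2,$$
so $X|_{[0,1/2]}$ and $\varepsilon_0$ together determine $W|_{[0,1/2]}$.

Let $S$ be the shift with drift $\sum_k(2\varepsilon_k-1)1_{J_k}$. It flips every bit, satisfies $S\mu\sim\mu$, and leaves $T_{b1_{[0,1/2]}}$ unchanged. Hence this stopped shift is not a.s. invertible. Moreover, both values of $\varepsilon_0$ have positive conditional probability given $X|_{[0,1/2]}$.

On $(1/2,1)$, let $b$ be the Doob $h$-transform drift that conditions $X_1-X_{1/2}$ to have sign $(-1)^{\varepsilon_0}$. With $\Phi$ the standard Gaussian distribution function,
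$$b_t=\partial_y\log\Phi\Big(\frac{(-1)^{\varepsilon_0}y}{\sqrt{1-t}}\Big)\Big|_{y=X_t-X_{1/2}}.$$
This coefficient is Lipschitz in $y$, uniformly on compact subintervals of $[1/2,1)$, so it defines an adapted process. The conditioning event has probability $1/2$, so $E\int_{1/2}^1b_t^2\,dt=2\log2$.

The whole path $X$ now reveals $\varepsilon_0$, and therefore determines $W$. Its law is equivalent to $\mu$, because both signs have positive conditional probability given $X|_{[0,1/2]}$. Thus $T_b$ is a.s. invertible and has finite energy, while $T_{b1_{[0,1/2]}}$ is not a.s. invertible.
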